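\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\F}{\overline{F}}
\newcommand{\ve}{\varepsilon}

\title{A Short Proof of the Tail Asymptotics\\
for Order Statistics of Stationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_{r:n}(t)$ be the $r$th largest of the values taken at time $t$ by $n$
independent copies of a stationary process $X$. For $X$ satisfying Albin's
conditions, D\k{e}bicki, Hashorva, Ji and Ling found the exact asymptotics of
the probability that $X_{r:n}$ exceeds a high level on $[0,T]$. Their proof
transfers these conditions to $X_{r:n}$ and then applies Albin's theorem. We
prove the same result directly, under the same assumptions, using neither the
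transfer nor Albin's theorem. The proof is elementary and self-contained, and
it includes the existence, finiteness and positivity of the generalized Albin
constants.
\end{abstract}

\section{Introduction and Main Result}\label{sec1}

Consider independent copies $X_1,\ldots,X_n$ of a stationary process
$\{X(t),t\ge0\}$ whose paths are almost surely continuous, and arrange their
values at each time $t$ as $X_{1:n}(t)\ge\cdots\ge X_{n:n}(t)$. For
$1\le r\le n$ and $T>0$,
\[
p_{r,T}(u):=\pk{\sup_{t\in[0,T]}X_{r:n}(t)>u}
\]
is the probability that at some moment of $[0,T]$ at least $r$ of the copies
lie above the level $u$. Such events, called conjunctions, are used in the
analysis of brain images; see \cite{WF}.

The asymptotics of $p_{r,T}(u)$ as $u\to\infty$ was obtained by Albin
\cite{Albin90} for $n=1$, and by D\k{e}bicki, Hashorva, Ji and Tabi\'s
\cite{DHJT} for all $n$ when $X$ is Gaussian. The general result is Theorem~1
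of D\k{e}bicki, Hashorva, Ji and Ling \cite{DHJL}; a counterpart for
self-similar processes is given in \cite{Ling}. The aim of this note is a
simpler proof of the general result.

We recall the assumptions of \cite{DHJL}. Write $\F(u)=\pk{X(0)>u}$, and let
$[x]$ be the integer part of $x$.

\medskip\noindent
\textbf{Condition A} (called A($\{0\}$) in \cite{DHJL}): The function $\F$ is
continuous and positive, and there is a positive function $w$ such that
\begin{equation}\label{gumbel}
\lim_{u\to\infty}\frac{\F(u+x/w(u))}{\F(u)}=e^{-x},\qquad x\in\mathbb R.
\end{equation}
Moreover, there are a positive non-increasing function $q$, with $q(u)\to0$ as
$u\to\infty$, and a process $\xi$ such that, given $X(0)>u$, the
finite-dimensional distributions of $\{w(u)(X(q(u)t)-u),t>0\}$ converge to
those of $\{\xi(t),t>0\}$ as $u\to\infty$.

\medskip\noindent
\textbf{Condition B}: Whenever $a,T>0$,
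\[
\lim_{N\to\infty}\limsup_{u\to\infty}
\sum_{k=N}^{[T/(aq(u))]}\pk{X(aq(u)k)>u\mid X(0)>u}=0.
\]

\noindent
\textbf{Condition C}: There are constants $\lambda_0,\rho,b,C,u_0>0$ and $d>1$
such that
\[
\pk{X(q(u)t)>u+\frac{\lambda}{w(u)},\ X(0)\le u}\le Ct^d\lambda^{-b}\,\F(u)
\]
whenever $u>u_0$, $t>0$ and $t^\rho<\lambda<\lambda_0$.

\medskip
With $\xi_1,\ldots,\xi_r$ independent copies of $\xi$, put
\[
\theta(a)=\pk{\sup_{k\ge1}\min_{1\le i\le r}\xi_i(ak)\le0},\qquad a>0.
\]

\begin{theorem}[\cite{DHJL}]\label{T1}
Suppose that $X$ satisfies conditions A, B and C, and let $1\le r\le n$. Then
the generalized Albin constant $\mathcal A_r:=\lim_{a\downarrow0}\theta(a)/a$
exists in $(0,\infty)$, and for every $T>0$
\[
p_{r,T}(u)=T\mathcal A_r\binom nr\frac{\F(u)^r}{q(u)}(1+o(1)),
\qquad u\to\infty.
\]
\end{theorem}

The proof in \cite{DHJL} has two parts. First, conditions A, B and C are
verified for $X_{r:n}$. For $r<n$ this requires a case analysis, since
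different copies may be above the level at different times. Second, the
asymptotics and the properties of $\mathcal A_r$ are taken from Theorem~1 of
\cite{Albin90}, combined with the sufficiency of condition C from \cite{AJ}.
Our proof replaces both parts by means of three observations.
\begin{itemize}
\item[i)] If we record which copies exceed $u$ somewhere in $[0,T]$, rather
than at each time, we obtain disjoint events. This reduces the problem to the
minimum of $r$ copies before any of the conditions is used
(Lemma~\ref{Lmin}).
\item[ii)] The exact decomposition by the last exceedance can be applied to a
grid covering all of $[0,T]$ (Lemma~\ref{Llast}). It gives the lower bound, the
upper bound and the positivity of $\mathcal A_r$, with no blocks and no double
sum.
\item[iii)] The upper bound involves two levels $v<u$. Choosing a mesh that is
comparable to $aq(u)$ and divides $aq(v)$ removes any need to control the ratio
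$q(v)/q(u)$.
\end{itemize}

\noindent\textbf{Remarks}.
a) The general plan, a grid approximation followed by a squeeze as
$a\downarrow0$, is due to Albin \cite{Albin90}; see also Albin and Choi
\cite{AC}. In particular, Lemma~\ref{Lhalf} is their dyadic refinement with
rising levels, which was applied to minima of Gaussian processes in
\cite[Lemma~3.3]{DHJT}. Counting last exceedances is a classical device, see
\cite{OB,Albin90}, and the absence of an atom in Lemma~\ref{Llim} is also an
observation of Albin, cf.\ \cite[Lemma~2]{Albin98}. The closest predecessor of
Lemma~\ref{Lmin} is the proof of \cite[Theorem~2.2]{DHJT}, which reduces
Gaussian order statistics to minima through Bonferroni's inequality and the
exact Gaussian asymptotics. None of these results is assumed below.\\
b) The proof also shows that $\mathcal A_r=\sup_{a>0}\theta(a)/a$, and it does
not use the continuity of $\F$.

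\medskip
Section~\ref{sec2} contains four lemmas, followed by the proof of
Theorem~\ref{T1}.

\section{Proofs}\label{sec2}

Fix $T>0$ and set
\[
Y(t)=\min_{1\le i\le r}X_i(t),\qquad S(u)=\pk{\sup_{t\in[0,T]}Y(t)>u}.
\]
The process $Y$ is stationary, its paths are almost surely continuous, and
$\pk{Y(0)>u}=\F(u)^r$.

\begin{lemma}\label{Lmin}
As $u\to\infty$, we have $p_{r,T}(u)=\binom nr S(u)(1+o(1))$.
\end{lemma}

\begin{proof}
For each $r$-element set $I\subset\{1,\ldots,n\}$ let
$E_I=\{\sup_{[0,T]}\min_{i\in I}X_i>u\}$. The union of these events is
$\{\sup_{[0,T]}X_{r:n}>u\}$. The smaller events
$E_I\cap\{\sup_{[0,T]}X_j\le u\text{ for all }j\notin I\}$ are disjoint,
because on such an event $I=\{j:\sup_{[0,T]}X_j>u\}$. By independence,
\[
\binom nr S(u)\,\pk{\sup_{t\in[0,T]}X(t)\le u}^{n-r}
\le p_{r,T}(u)\le\binom nr S(u).
\]
The claim follows since $\sup_{[0,T]}X$ is almost surely finite.
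\end{proof}

For $h>0$ and integers $N\ge0$ define
\[
G(h,u)=\pk{\max_{t\in h\mathbb Z\cap[0,T]}Y(t)>u},\qquad
L_N(h,u)=\pk{Y(hk)\le u,\ 1\le k\le N\mid Y(0)>u},
\]
so that $L_0(h,u)=1$.

\begin{lemma}\label{Llast}
For all $u$, all $h>0$ and all integers $m,N\ge1$,
\[
\frac Th\,L_{[T/h]}(h,u)\le\frac{G(h,u)}{\F(u)^r}\le\frac Th\,L_N(mh,u)+mN.
\]
\end{lemma}

\begin{proof}
Split the event defining $G(h,u)$ according to the number $j$ of grid points
that follow the last grid point where $Y>u$. By stationarity,
\[
G(h,u)=\F(u)^r\sum_{j=0}^{[T/h]}L_j(h,u).
\]
The sum has more than $T/h$ terms and the last one is the smallest, which gives
the lower bound. The terms with $j<mN$ contribute at most $mN$. There are at
most $T/h$ other terms, and each is at most $L_N(mh,u)$, as we see by keeping
only the constraints with $k=m,2m,\ldots,Nm$.
\end{proof}

\begin{lemma}\label{Llim}
Under condition A, for every $a>0$ we have
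$\lim_{N\to\infty}\lim_{u\to\infty}L_N(aq(u),u)=\theta(a)$.
\end{lemma}

\begin{proof}
For $t,x>0$, the portmanteau theorem, stationarity and \eqref{gumbel} give
\[
\pk{|\xi(t)|<x}\le\lim_{u\to\infty}
\frac{\F(u-x/w(u))-\F(u+x/w(u))}{\F(u)}=e^x-e^{-x},
\]
so $\xi(t)$ has no atom at $0$. Given $Y(0)>u$, the processes $X_1,\ldots,X_r$
are independent, each distributed as $X$ given $X(0)>u$. Under this
conditioning, $\max_{1\le k\le N}w(u)(Y(aq(u)k)-u)$ therefore converges in law
to $\max_{1\le k\le N}\min_{i\le r}\xi_i(ak)$, which has no atom at $0$ either.
Hence
\[
\lim_{u\to\infty}L_N(aq(u),u)
=\pk{\max_{1\le k\le N}\min_{1\le i\le r}\xi_i(ak)\le0},
\]
and the right-hand side decreases to $\theta(a)$ as $N\to\infty$.
\end{proof}

To pass from a grid to the whole interval we lower the level slightly. For
$\ve\in(0,1)$ put
\[
v=u-\ve/w(u).
\]
By \eqref{gumbel}, $\F(v)/\F(u)\to e^\ve$ as $u\to\infty$. In particular
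$\F(v)\to0$, and so $v\to\infty$.

\begin{lemma}\label{Lhalf}
Under conditions A and C, for every $\ve\in(0,1)$ there are $K,a_0>0$ such that
\[
S(u)\le G(h,v)+Ka^{d-1}\,\frac{T\,\F(v)^r}{q(u)}
\]
for all large $u$, all $a\in(0,a_0)$ and all $h\in[aq(u),2aq(u)]$.
\end{lemma}

\begin{proof}
First, for all large $u$,
\begin{equation}\label{w}
w(s)\ge w(u)/2,\qquad s\in[v,u].
\end{equation}
Indeed, if \eqref{w} fails at $s$, then
$\F(s+1/w(s))/\F(s)\le\F(u+(2-\ve)/w(u))/\F(u)$. If this happened for
arbitrarily large $u$, then \eqref{gumbel} would give $e^{-1}\le e^{\ve-2}$,
which is false.

Choose $\gamma\in(0,1)$ so close to $1$ that $\gamma\ge2^{-\rho}$ and
$\beta:=2^{1-d}\gamma^{-b}<1$. Put
$\kappa=\frac12\min(\ve(1-\gamma),\lambda_0)$, $a_0=\kappa^{1/\rho}$ and
\[
h_j=2^{-j}h,\qquad v_j=u-\ve\gamma^j/w(u),\qquad j\ge0.
\]
The levels $v_j$ increase from $v$ to $u$. Suppose that $Y\le v_j$ on the grid
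of mesh $h_j$, while $Y(s)>v_{j+1}$ at a point $s$ of the grid of mesh
$h_{j+1}$. Then $s$ is not in the coarser grid, so $s-h_{j+1}$ is. Thus all $r$
copies exceed $v_{j+1}$ at time $s$, and one of them is at most $v_j$ at time
$s-h_{j+1}$. There are at most $T/h_{j+1}$ such points $s$, whence
\begin{equation}\label{step}
G(h_{j+1},v_{j+1})-G(h_j,v_j)\le\frac{T}{h_{j+1}}\,r\,\F(v)^{r-1}\,
\pk{X(h_{j+1})>v_{j+1},\ X(0)\le v_j}.
\end{equation}

We apply condition C at the level $v_j$, with $t=h_{j+1}/q(v_j)$ and
$\lambda=\kappa\gamma^j$. Since $q$ is non-increasing, $t\le a2^{-j}$, and so
$t^\rho<\lambda<\lambda_0$. By \eqref{w}, $v_j+\lambda/w(v_j)\le v_{j+1}$.
Hence the last probability in \eqref{step} is at most
$C(a2^{-j})^d(\kappa\gamma^j)^{-b}\F(v)$. As $h\ge aq(u)$, the right-hand side
of \eqref{step} is at most
$2rC\kappa^{-b}\beta^ja^{d-1}T\,\F(v)^r/q(u)$. Summing these bounds, with
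$K=2rC\kappa^{-b}/(1-\beta)$, we get for every $j$
\[
G(h_j,u)\le G(h_j,v_j)\le G(h,v)+Ka^{d-1}\,\frac{T\,\F(v)^r}{q(u)}.
\]
Finally, $G(h_j,u)\uparrow S(u)$ as $j\to\infty$, by the continuity of the
paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $R(u)=q(u)S(u)/(T\,\F(u)^r)$, and let $R_-$ and $R_+$ be its lower and
upper limits as $u\to\infty$. By Lemma~\ref{Lmin}, it suffices to show that
$R_-=R_+=\lim_{a\downarrow0}\theta(a)/a\in(0,\infty)$.

\emph{Lower bound.} Let $a>0$ and $N\ge0$. Note that
$\pk{Y(t)>u\mid Y(0)>u}$ is the $r$th power of $\pk{X(t)>u\mid X(0)>u}$, and so
does not exceed it. Lemma~\ref{Llast} with $h=aq(u)$ and a union bound give
\begin{equation}\label{low}
aR(u)\ge L_{[T/h]}(h,u)\ge
L_N(aq(u),u)-\sum_{k=N+1}^{[T/(aq(u))]}\pk{X(aq(u)k)>u\mid X(0)>u}.
\end{equation}
Let $u\to\infty$ and then $N\to\infty$. By Lemma~\ref{Llim} and condition B,
\begin{equation}\label{lower}
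R_-\ge\theta(a)/a\qquad\text{for every }a>0.
\end{equation}
Further, condition B provides an integer $M\ge1$ such that
$\sum_{k=M}^{[T/q(u)]}\pk{X(q(u)k)>u\mid X(0)>u}\le1/2$ for all large $u$. For
$a=M$ and $N=0$, the sum in \eqref{low} is a part of this sum. Hence
$R_-\ge1/(2M)>0$.

\emph{Upper bound.} Fix $\ve\in(0,1)$, take $K$ and $a_0$ from
Lemma~\ref{Lhalf}, and let $a\in(0,a_0)$. Put
\[
m=[q(v)/q(u)]\ge1,\qquad h=aq(v)/m.
\]
Then $aq(u)\le h\le2aq(u)$ and $mq(u)\le q(v)$. For $N\ge1$ and large $u$,
Lemmas~\ref{Lhalf} and~\ref{Llast} yield
\[
R(u)\le\frac{\F(v)^r}{\F(u)^r}
\left(\frac{L_N(aq(v),v)}{a}+\frac{Nq(v)}{T}+Ka^{d-1}\right).
\]
Let $u\to\infty$, so that $v\to\infty$, and then $N\to\infty$. By
Lemma~\ref{Llim},
\[
R_+\le e^{r\ve}\left(\frac{\theta(a)}{a}+Ka^{d-1}\right)<\infty.
\]
Here $d>1$ and $K$ does not depend on $a$. Letting $a\downarrow0$ and then
$\ve\downarrow0$, and using \eqref{lower}, we obtain
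\[
R_+\le\liminf_{a\downarrow0}\frac{\theta(a)}a
\le\limsup_{a\downarrow0}\frac{\theta(a)}a
\le\sup_{a>0}\frac{\theta(a)}a\le R_-.
\]
All five quantities are therefore equal. Their common value is positive and
finite, since $R_->0$ and $R_+<\infty$.
\end{proof}

\end{document}
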